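\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Ve}{Vec}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A lower bound for global dimensions]{A short proof of the lower bound for global dimensions of spherical fusion categories}
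\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Ostrik's bound $\dim(\C)>\frac43$ for nontrivial spherical fusion categories from one application of the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
All fusion categories in this note are over $\BC$; our general references are \cite{ENO, EGNO}. The global dimension of a fusion category is a real number $\ge 1$, and it equals $1$ only for the category $\Ve$ of vector spaces. Etingof, Nikshych and Ostrik \cite{ENO} asked whether other categories can have global dimension arbitrarily close to $1$. In the spherical case this was settled by V.~Ostrik \cite[Theorem 1.1.2]{O}:

\begin{theorem}[see Theorem \ref{gdim}]\label{main}
Every spherical fusion category $\C\not\simeq\Ve$ satisfies
$$\dim(\C)>\frac43.$$
Hence $1$ is isolated among the global dimensions of spherical fusion categories.
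\end{theorem}

Our goal is a simpler proof of this theorem. A character $\phi$ of the Grothendieck ring of $\C$ can be evaluated on the simple objects $Z$ of the Drinfeld center. This gives a vector whose length is the formal codegree $f_\phi$. We compare it with the vector
$$w(Z)=(2\theta_Z-1)\frac{\dim(Z)}{\dim(\C)}+2\delta_{Z,\be},$$
where $\theta_Z$ is the twist. The length of $w$ is $3$, and its scalar product with every character other than the dimension is $4$. Therefore $f_\phi\ge\frac43$. An irrational $\dim(\C)$ is such a number $f_\phi$ for a Galois conjugate of $\C$, and a rational $\dim(\C)$ is an integer.

The same argument bounds all formal codegrees by $\frac43$, see Corollary \ref{codeg}. The Appendix, which is not needed for Theorem \ref{main}, obtains the optimal constant $\frac{5-\sqrt5}2$ for the global dimension by a short computation by hand.

\subsection{Earlier work}
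We know of two earlier proofs of Theorem \ref{main}. The proof in \cite{O} rests on \cite[Theorem 2.13]{O3}, which attaches to each formal codegree $f$ a simple object of the center of dimension $\dim(\C)/f$. That theorem depends in turn on the modularity of the center and on the fact that the induced unit object is an eigenvector of the $S$-matrix. The contribution of these objects to the Gauss sum is estimated, and the resulting inequality is optimized over a Galois conjugate of $\dim(\C)$. The appendix of \cite{O}, by Etingof and Ostrik, then finds the optimal constant with a computer search.

A.~Schopieray \cite{S} recently proved much more. He restricts the global dimensions below $\sqrt5$ to an explicit list, and obtains a gap above $1$ without assuming sphericality. His argument starts from the same simple objects, and also uses the congruence subgroup theorem of \cite{NS2} and a computation with representations of $SL_2(\BZ/N\BZ)$.

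The proof given here needs neither these objects nor the $S$-matrix, the non-degeneracy of the center, or any optimization. It quotes three standard facts about the center, listed in Section \ref{center}, on which both earlier proofs also rely. The use of a Galois conjugate category and of the equality $|\theta_Z|=1$ is taken from \cite{O}. Lemmas \ref{orth} and \ref{trace} are known, and we include their proofs. The new step is to pair the twisted dimensions directly with a second character, using the vector $w$.

\subsection{Open questions}
We do not know the answers to the following.

\begin{question}
Can Theorem \ref{main} be proved without the Drinfeld center?
\end{question}

\begin{question}
Does Corollary \ref{codeg} hold with the bound $\ge\frac{5-\sqrt5}2$?
\end{question}

\section{Preliminaries}

\subsection{Characters and formal codegrees}
Let $\C$ be a fusion category. We write $\O(\C)$ for a set of representatives of its simple objects and $K(\C)$ for its Grothendieck ring. A {\em character} is a unital ring homomorphism $\phi:K(\C)\to\BC$. Its {\em formal codegree} (see \cite{Ofc}) is
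$$f_\phi=\sum_{X\in\O(\C)}\phi(X)\phi(X^*).$$

\begin{lemma}\label{orth}
The values of a character $\phi$ are algebraic integers, and $\phi(X^*)=\overline{\phi(X)}$. Distinct characters are orthogonal for the Hermitian product
$$(\phi,\psi)=\sum_{X\in\O(\C)}\phi(X)\overline{\psi(X)}.$$
\end{lemma}

\begin{proof}
The vector $(\phi(X))_{X\in\O(\C)}$ is an eigenvector of the integer matrix $N_Y=([Y\ot X:W])_{X,W}$ with eigenvalue $\phi(Y)$. Since $N_Y^t=N_{Y^*}$, we get $\phi(Y)(\phi,\psi)=\overline{\psi(Y^*)}(\phi,\psi)$ for all $Y$. Taking $\psi=\phi$ gives $\phi(Y^*)=\overline{\phi(Y)}$. Thus $(\phi(Y)-\psi(Y))(\phi,\psi)=0$ for all $Y$.
\end{proof}

In particular $f_\phi=(\phi,\phi)$ is a positive algebraic integer.

\subsection{Spherical fusion categories}\label{sph}
From now on $\C$ is spherical, see \cite[4.7]{EGNO}. We identify $V^{**}$ with $V$ by the spherical structure, so that we have morphisms $\coev_V:\be\to V\ot V^*$ and $\ev_V:V\ot V^*\to\be$. Associativity constraints are omitted.

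The dimension $d(X)=\Tr(\id_X)$ is a character which does not vanish on simple objects \cite[Propositions 4.7.12 and 4.8.4]{EGNO}. It is real, because $d(X^*)=d(X)$. Its formal codegree is the global dimension
$$D:=\dim(\C)=\sum_{X\in\O(\C)}d(X)^2.$$
So $D$ is an algebraic integer, and $D>1$ unless $\C\simeq\Ve$.

Applying an automorphism $\sigma$ of $\BC$ to all structure constants of $\C$ produces a spherical fusion category $\C^\sigma$. It has the same Grothendieck ring, dimension character $\sigma\circ d$, and global dimension $\sigma(D)$.

\subsection{The Drinfeld center}\label{center}
An object of the center $\Z(\C)$ is an object $Z\in\C$ with a half-braiding $\gamma_V:V\ot Z\to Z\ot V$. Let $F:\Z(\C)\to\C$ be the forgetful functor. It is convenient to encode $\gamma$ by the morphisms
$$\rho_V=(\id_Z\ot\ev_V)(\gamma_V\ot\id_{V^*}):V\ot Z\ot V^*\to Z.$$
They commute with morphisms of $\Z(\C)$. The multiplicativity and naturality of $\gamma$ say that
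\begin{equation}\label{rho}
\rho_{U\ot V}=\rho_U(\id\ot\rho_V\ot\id),\qquad
\rho_V(q\ot\id\ot\id)=\rho_U(\id\ot\id\ot q^*)
\end{equation}
for all $U,V\in\C$ and $q:U\to V$. We use the following facts.

\begin{enumerate}
\item[(Z1)] $\Z(\C)$ is a ribbon fusion category, with traces computed in $\C$ and with twist $\theta_Z=\rho_Z(\id_Z\ot\coev_Z)$. See \cite{Mu} and \cite[Theorem 2.15]{ENO}.
\item[(Z2)] For simple $Z$ the scalar $\theta_Z$ is a root of unity. This is the Anderson--Moore--Vafa theorem, see \cite[8.18]{EGNO} or \cite{E}.
\item[(Z3)] $F$ has a left adjoint $I$. If $\eta:X\to F(I(X))$ is the unit of the adjunction and $i_U=\rho_U(\id_U\ot\eta\ot\id_{U^*})$, then the morphisms $i_U$ give an isomorphism
$$\bigoplus_{U\in\O(\C)}U\ot X\ot U^*\simeq F(I(X)).$$
This is the usual construction of induction, see \cite{BV} and \cite[9.2]{EGNO}.
\end{enumerate}

The next lemma is the case $n=1$ of the Ng--Schauenburg formula \cite[Theorem 4.1]{NS}; see also \cite[Theorem 2.5]{O3}.

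\begin{lemma}\label{trace}
For $X\in\O(\C)$ we have $\Tr(\theta_{I(X)})=D\,\delta_{X,\be}$.
\end{lemma}

\begin{proof}
Write $\theta=\theta_{I(X)}$. The formula in (Z1), the second identity in \eqref{rho}, and the equality $(\id\ot\eta^*)\coev_{I(X)}=(\eta\ot\id)\coev_X$ give $\theta\eta=i_X(\id_X\ot\coev_X)$. Since $\theta$ commutes with $\rho_U$, the first identity in \eqref{rho} yields
$$\theta\, i_U=i_{U\ot X}(\id_{U\ot X}\ot\coev_X\ot\id_{U^*}).$$
For $X=\be$ this says that $\theta=\id$, so $\Tr(\theta)=\sum_Ud(U)d(U^*)=D$.

Let $X\ne\be$. Decompose $\id_{U\ot X}=\sum_jq_jp_j$, where $p_j:U\ot X\to U_j$, $q_j:U_j\to U\ot X$ and $U_j\in\O(\C)$. By \eqref{rho} we have $i_{U\ot X}=\sum_ji_{U_j}(p_j\ot\id_X\ot q_j^*)$. So the diagonal block of $\theta$ on the summand $U\ot X\ot U^*$ is
$$\sum_{j:\,U_j=U}p_j\ot h_j,\qquad h_j=(\id_X\ot q_j^*)(\coev_X\ot\id_{U^*}):U^*\to X\ot U^*.$$
The partial trace of $h_j$ over $U^*$ is a morphism $\be\to X$, hence zero. Thus every diagonal block has trace zero.
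\end{proof}

\section{An inequality for characters}

\subsection{}
Consider the space of complex functions on $\O(\Z(\C))$ with the Hermitian product $\la u,v\ra=\sum_Zu(Z)\overline{v(Z)}$ and the corresponding norm. We regard a character $\phi$ of $K(\C)$ as the function $Z\mapsto\phi(F(Z))$. Let $\theta d$ be the function $Z\mapsto\theta_Zd(Z)$, and let $\delta$ be the indicator function of $\be$.

\begin{lemma}\label{products}
For characters $\phi,\psi$ of $K(\C)$ we have
$$\|\phi\|=f_\phi,\qquad \la\phi,\psi\ra=0\ \text{ if }\phi\ne\psi,\qquad \la\theta d,\psi\ra=D.$$
\end{lemma}

\begin{proof}
Extend a function $u$ additively to all objects of $\Z(\C)$. By adjunction $[F(Z):X]=[I(X):Z]$, so
$$\la u,\psi\ra=\sum_{X\in\O(\C)}u(I(X))\overline{\psi(X)}.$$
For $u=\phi$ we have $u(I(X))=f_\phi\,\phi(X)$ by (Z3). Hence $\la\phi,\psi\ra=f_\phi\,(\phi,\psi)$, and Lemma \ref{orth} applies. For $u=\theta d$ we have $u(I(X))=\Tr(\theta_{I(X)})$, and Lemma \ref{trace} applies.
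\end{proof}

The first formula is a case of \cite[Lemma 3.1]{Ofc}. For $\psi=d$ the last one is M\"uger's value of the Gauss sum of $\Z(\C)$, derived in this way in \cite[Example 2.6]{O3}.

\begin{theorem}\label{key}
Let $\C$ be a spherical fusion category. Then $f_\phi\ge\frac43$ for every character $\phi\ne d$ of $K(\C)$.
\end{theorem}

\begin{proof}
Put $u=(2\theta d-d)/D$ and $w=u+2\delta$. By (Z2) we have $\|\theta d\|=\|d\|$. So Lemma \ref{products} gives
$$\la u,\phi\ra=2,\qquad \|u\|^2=\frac{4D^2-4D+D^2}{D^2}=5-\frac4D.$$
Since $\phi(\be)=1$ and $u(\be)=1/D$, it follows that
$$\la w,\phi\ra=4,\qquad \|w\|^2=\Bigl(5-\frac4D\Bigr)+\frac4D+4=9.$$
By the Cauchy--Schwarz inequality, $4\le\|w\|\,\|\phi\|=3f_\phi$.
\end{proof}

\begin{example}
Let $\C$ be the category of $\BZ/2\BZ$-graded vector spaces with the usual dimensions, and let $\phi$ be the sign character. The center has four simple objects, with $d=(1,1,1,1)$, $\theta=(1,1,1,-1)$ and $\phi=(1,1,-1,-1)$. Here $w=\frac12(5,1,1,-3)$, and indeed $\|w\|=3$ and $\la w,\phi\ra=4$.
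\end{example}

\section{Lower bounds}

\subsection{Global dimensions}
We can now prove Theorem \ref{main}.

\begin{theorem}\label{gdim}
If $\C\not\simeq\Ve$ is a spherical fusion category, then $D>\frac43$.
\end{theorem}

\begin{proof}
We know that $D>1$ is an algebraic integer, so $D\ge2$ if $D$ is rational. Otherwise choose an automorphism $\sigma$ of $\BC$ with $\sigma(D)\ne D$. Then $d$ is a character of $K(\C^\sigma)=K(\C)$ different from the dimension character $\sigma\circ d$ of $\C^\sigma$. Theorem \ref{key} for $\C^\sigma$ gives $D=f_d\ge\frac43$. The inequality is strict because $D$ is irrational.
\end{proof}

\begin{remark}
Lemma \ref{products} also gives the second part of \cite[Theorem 4.1.1]{O}. The vector $v=\theta d/D+\delta$ has $\|v\|^2=2+2/D$ and $\la v,\phi\ra=2$ for every character $\phi$. So Bessel's inequality for the orthonormal vectors $\phi/f_\phi$ reads
$$\sum_\phi\frac1{f_\phi^2}\le\frac12+\frac1{2D}.$$
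This is the inequality of \cite[Theorem 3.1.1]{O}, with the sum restricted to characters. Suppose that $D$ has $k>1$ conjugates, and let $f=\sigma(D)$ be the largest. Applying the inequality to $\C^\sigma$, as in \cite{O}, we get
$$\frac1{D^2}\le\frac12+\frac1{2f}-\frac{k-1}{f^2}\le\frac{8k-7}{16k-16}.$$
\end{remark}

\subsection{Other formal codegrees}
A formal codegree $f_E$ is defined in \cite{Ofc} for every irreducible representation $E$ of $K(\C)$. The following improves the bound $\sqrt{8/5}$ of \cite[Theorem 4.2.1]{O}, whose proof uses the classifications in ranks $2$ and $3$.

\begin{corollary}\label{codeg}
All formal codegrees of a spherical fusion category $\C\not\simeq\Ve$ are greater than $\frac43$.
\end{corollary}

\begin{proof}
For characters this follows from Theorems \ref{key} and \ref{gdim}, since $\frac43$ is not an algebraic integer. In the remaining cases $f_E\ge\dim(E)\ge2$ by \cite[Remark 2.12]{O3}.
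\end{proof}

\appendix

\section{The optimal constant}

\subsection{}
The Yang--Lee category has global dimension $\frac{5-\sqrt5}2\approx1.382$, so the following proposition gives the best constant in Theorem \ref{main}. It contains \cite[Proposition A.1.1]{O} and is contained in \cite[Theorem 7.1]{S}. Our proof uses the modularity of the center, but neither a computer nor the congruence subgroup theorem.

\begin{proposition}\label{sharp}
If $\C$ is a spherical fusion category with $1<D<\frac32$, then $D=\frac{5-\sqrt5}2$.
\end{proposition}

By \cite[Theorem 1.2]{Mu} the category $\Z(\C)$ is modular, with both Gauss sums equal to $D$. Let $s$ be its normalized $S$-matrix and let $T=\operatorname{diag}(\theta_Z)$. We need the following standard consequences, see \cite[3.1]{BK} and \cite[Proposition 2.12]{ENO}. The matrix $s$ is symmetric and unitary,
$$s_{\be,Z}=d(Z)/D,\qquad sTs=T^{-1}sT^{-1},$$
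and every character of $K(\Z(\C))$ has the form $Z\mapsto s_{Y,Z}/s_{Y,\be}$ for a simple $Y$.

The object $Y$ in the next proof is the one from \cite[Theorem 2.13]{O3}, and the entries \eqref{block} belong to the dimension block studied in \cite[Section 2]{S}.

\begin{lemma}\label{three}
If $\sigma$ is an automorphism of $\BC$ with $\sigma(D)\ne D$, then
$$\frac2D\le1+\frac1{\sigma(D)}+\frac1{\sigma^{-1}(D)}.$$
\end{lemma}

\begin{proof}
The character $\phi=\sigma\circ d$ is real and $f_\phi=\sigma(D)$. By Lemma \ref{products} the real vectors $a=d/D$ and $b=\phi/\sigma(D)$ are orthonormal. We have $s\delta=a$. Some row of $s$, say the one indexed by $Y$, is a real multiple of $\phi$, and so equals $\pm b$. Thus $se=b$, where $e$ is the indicator function of $Y$ up to sign. These four vectors are real and $s^{-1}=\bar s$, so also $sa=\delta$ and $sb=e$. Since $b$ is obtained from $a$ by applying $\sigma$ to each entry, we find
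\begin{equation}\label{block}
\la a,\delta\ra=\frac1D,\qquad \la a,e\ra=\la\delta,b\ra=\frac1{\sigma(D)},\qquad \la b,e\ra=\sigma(\la a,e\ra)=\frac1{\sigma^2(D)}.
\end{equation}
Moreover $\theta_Y=1$, because Lemma \ref{products} gives
$$\frac1{\sigma(D)}=\la Ta,b\ra=\la sTs\delta,e\ra=\la T^{-1}a,e\ra=\frac{\theta_Y^{-1}}{\sigma(D)}.$$

Hence $v=\delta-e$ is fixed by $T$ and by $s^2$, and $\|v\|^2=\|a-b\|^2=2$. It follows that
$$\la Tsv,v\ra=\la sv,v\ra,\qquad \la Tsv,sv\ra=\la sTsv,v\ra=\la sv,v\ra.$$
Using \eqref{block} we obtain
$$0\le\|v+sv+Tsv\|^2=6+6\la sv,v\ra=6\Bigl(1+\frac1D-\frac2{\sigma(D)}+\frac1{\sigma^2(D)}\Bigr).$$
It remains to replace $\C$ by $\C^{\sigma^{-1}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
The algebraic integer $D$ is irrational, and its conjugates are the formal codegrees of distinct characters. Bessel's inequality for the product $(\,\cdot\,,\cdot\,)$ and the indicator function of $\be\in\O(\C)$ gives $\sum_\phi1/f_\phi\le1$. As $1/D>\frac23$, the reciprocals of the conjugates other than $D$ add up to less than $\frac13$.

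Let $D'=\sigma(D)$ be such a conjugate. By Lemma \ref{three} we have $1/\sigma(D)+1/\sigma^{-1}(D)>\frac13$. This forces $\sigma^{-1}(D)=D'$ and $1/D'>\frac16$. Consequently $D'$ is the only conjugate other than $D$, and
$$3<D'<6,\qquad \frac1D-\frac1{D'}\le\frac12.$$

Let $x^2-tx+n$ be the minimal polynomial of $D$. Since $\frac43<D<\frac32$, we have $t\in\{5,6,7\}$, and the polynomial is positive at $\frac43$ and negative at $\frac32$. That is,
$$\frac{4t}3-\frac{16}9<n<\frac{3t}2-\frac94.$$
The only integer solutions are $(t,n)=(5,5)$ and $(7,8)$. The second is excluded, since it gives $1/D-1/D'=\sqrt{17}/8>\frac12$. The first gives $D=\frac{5-\sqrt5}2$.
\end{proof}

\end{document}
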